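\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\bu}{\mathbf U}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\bos}{\mathbf s}
\newcommand{\bott}{\mathbf t}
\newcommand{\bof}{\mathbf f}
\newcommand{\bog}{\mathbf g}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Disconnected $q$--character graphs]{Disconnected $q$--character graphs for irreducible representations of quantum affine algebras}
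\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper concerns the graph which Frenkel and Reshetikhin attached to an irreducible finite--dimensional representation $V$ of the quantum loop algebra of a simple Lie algebra $\g$. Its vertices are the monomials of the $q$--character of $V$. Its arrows record how these monomials are grouped into irreducible $q$--characters when $V$ is restricted to the subalgebras of type $\mathfrak{sl}_2$. It was conjectured in \cite[Section 5.3]{FR}, the paper in which $q$--characters were introduced, that this graph is always connected. We prove that the conjecture fails for every $\g$ other than $\mathfrak{sl}_2$, and for every $q$ which is not a root of unity.

The conjecture expresses the expectation that a $q$--character can be built from its highest monomial by repeatedly completing $\mathfrak{sl}_2$--characters. Frenkel and Mukhin \cite{FM} turned this into an algorithm. Their results give connectedness whenever the $q$--character has a single dominant monomial, which is the case for the fundamental modules \cite{FM} and for the Kirillov--Reshetikhin modules \cite{N2}, \cite{H}. Nakai and Nakanishi \cite{NN} found an irreducible module for which the algorithm misses a monomial. In their example, however, that monomial is recovered by tracing $\mathfrak{sl}_2$--characters backwards, and as far as we know the conjecture has remained open. The modules constructed here have a monomial which cannot be reached in either direction.

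Our results are as follows. We show that if $\g$ has rank at least two, there is a non--trivial irreducible module whose $q$--character contains the constant monomial $\one$. For $\mathfrak{sl}_4$, one such module has highest monomial
$$Y_{1,q^3}Y_{1,q^7}\,Y_{2,1}Y_{2,q^4}Y_{2,q^6}Y_{2,q^{10}}\,Y_{3,q^3}Y_{3,q^7}.$$
No module of this kind exists for $\mathfrak{sl}_2$, and this forces $\one$ to be an isolated vertex of the graph. In Section 2 we state the theorem and deduce that the number of components is unbounded. In fact, the graph of any irreducible module is a proper union of components of the graph of another one.

The proof occupies Sections 3 to 5. In Section 3 we split the Drinfeld generators into pieces which shift $\ell$--weights by a single $\ell$--root, as in \cite{Y}. The effect of these pieces on a singular vector is controlled by the orders of its $\ell$--weight at the points involved, and this allows us to transfer a computation from one module to another. The computation is carried out in Section 4. We take an irreducible module $Z$ with highest $\ell$--weight $m$ and a distinguished lower $\ell$--weight $m\beta^{-1}$. By moving the spectral parameter of one factor, we show that a certain matrix coefficient of $Z\otimes Z$ is a sum of two terms with the same non--zero limit. After transfer, this coefficient produces a vector of $\ell$--weight $\one$ in any module in which $\beta$ is a locally maximal $\ell$--weight. Suitable pairs $(m,\beta)$ are constructed in Section 5, and the example above is verified in the appendix.

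One may think of $m$ and $m\beta^{-1}$ as the weights of a two--dimensional representation of $SL_2$, and of $m^2\beta^{-1}$ as the zero weight of its symmetric square. This picture comes from Leclerc's imaginary modules \cite{L}, and from the two bases of the Kronecker cluster algebra given by Chebyshev polynomials of the first and second kind \cite{SZ}, \cite{CZ}. The modules $Z$ which we use in types $A_2$ and $A_3$ correspond to known imaginary modules, see \cite{CDFL}, \cite{BC}. The proofs below do not depend on any of these results.

\section{Preliminaries}
We fix notation and collect the standard facts on $q$--characters which will be needed.

\subsection{}\label{cartan} Let $\g$ be a complex simple Lie algebra with Cartan matrix $(a_{ij})_{i,j\in I}$. Let $d_i$, $i\in I$, be the coprime positive integers for which $b_{ij}=d_ia_{ij}$ is symmetric. Throughout, $q\in\bc^\times$ is not a root of unity and $q_i=q^{d_i}$. It is well known that the determinant of $(z^{b_{ij}}-z^{-b_{ij}})$ vanishes only when $z$ is a root of unity. Hence the matrix $(q^{rb_{ij}}-q^{-rb_{ij}})$ is invertible for all $r\ne0$.

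\subsection{} The quantum loop algebra $\bu$ is generated by elements $x^\pm_{i,r}$, $r\in\bz$, together with commuting elements $K_i^{\pm1}$ and $h_{i,r}$, $r\neq 0$, where $i\in I$. Write $\bu(0)$ for the subalgebra generated by the $K_i^{\pm1}$ and $h_{i,r}$, and put
$$\phi_i^\pm(w)=\sum_{r\in\bz}\phi^\pm_{i,r}w^{-r}=K_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{r>0}h_{i,\pm r}w^{\mp r}\Big).$$
The relations are
\begin{gather}
K_ix^\pm_{j,l}K_i^{-1}=q^{\pm b_{ij}}x^\pm_{j,l},\qquad
[h_{i,r},x^\pm_{j,l}]=\pm\frac{q^{rb_{ij}}-q^{-rb_{ij}}}{r(q_i-q_i^{-1})}\,x^\pm_{j,r+l},\label{hx}\\
[x^+_{i,r},x^-_{j,l}]=\delta_{ij}\,\frac{\phi^+_{i,r+l}-\phi^-_{i,r+l}}{q_i-q_i^{-1}},\label{xx}\\
x^\pm_{i,r+1}x^\pm_{j,l}-q^{\pm b_{ij}}x^\pm_{i,r}x^\pm_{j,l+1}=q^{\pm b_{ij}}x^\pm_{j,l}x^\pm_{i,r+1}-x^\pm_{j,l+1}x^\pm_{i,r},\label{quad}
\end{gather}
and the Serre relations. Of the latter we use only that $x^-_{i,r}$ and $x^-_{j,l}$ commute if $a_{ij}=0$. The generators with a fixed index $i$ generate a copy $\bu^i$ of the quantum loop algebra of $\mathfrak{sl}_2$ with parameter $q_i$.

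Let $\cC$ be the category of finite--dimensional $\bu$--modules of type 1, with its usual tensor product. For $u\in\bc^\times$ and $V\in\cC$, let ${}^uV$ be the pull--back of $V$ by the automorphism which multiplies $x^\pm_{i,r}$ and $h_{i,r}$ by $u^r$.

\subsection{} On any $V\in\cC$, the series $\phi_i^+(w)$ and $\phi_i^-(w)$ are the expansions at $\infty$ and $0$ of one rational function $\phi_i(w)$ with values in $\End V$. For a tuple $\mu=(\mu_i)_{i\in I}$ of rational functions, let $V_\mu$ be the corresponding generalized eigenspace of the $\phi_i(w)$. If $V_\mu\ne0$ we call $\mu$ an $\ell$--weight of $V$. For $j\in I$ and $a\in\bc^\times$ define tuples $Y_{j,a}$ and $A_{j,a}$ by
$$(Y_{j,a})_i=\Big(\frac{q_iw-a}{w-q_ia}\Big)^{\delta_{ij}},\qquad (A_{j,a})_i=\frac{q^{b_{ij}}w-a}{w-q^{b_{ij}}a}.$$
In the terminology of \cite{CM}, the $Y_{j,a}$ freely generate the $\ell$--weight lattice and the $A_{j,a}$ freely generate a subgroup, the $\ell$--root lattice. We refer to elements of the $\ell$--weight lattice as monomials, and write $\one$ for the identity. A monomial is dominant if it has no negative exponents. Every $\ell$--weight is a monomial \cite{FR}, and the $q$--character of $V$ is $\chi_q(V)=\sum_\mu(\dim V_\mu)\,\mu$.

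Let $\mu^{(i)}$ be the part of $\mu$ which involves the variables $Y_{i,a}$, $a\in\bc^\times$. The $\ell$--weights of the restriction of $V$ to $\bu^i$ are the $\mu^{(i)}$. The $\ell$--weights of ${}^uV$ are the monomials ${}^u\mu$ given by $({}^u\mu)_i(w)=\mu_i(w/u)$.

\subsection{}\label{facts} In the next theorem, (i) is proved in \cite{FR}, (ii) in \cite{CP2} and \cite[Theorem 4.1]{FM}, and (iii) and (iv) in \cite[Section 6]{FM}. Part (v) is a standard consequence of \cite{C}.

\begin{thm}\hfill
\begin{enumerate}
\item[(i)] The map $\chi_q$ is additive on exact sequences and multiplicative on tensor products.
\item[(ii)] The irreducible objects $V(m)$ of $\cC$ are indexed by the dominant monomials $m$. The vectors of $V(m)$ killed by all $x^+_{i,r}$ form a line $\bc v_m=V(m)_m$, which generates $V(m)$ under the $x^-_{i,r}$. Every $\ell$--weight of $V(m)$ is $m$ times a product of elements $A_{i,a}^{-1}$. The module $V(mm')$ is a subquotient of $V(m)\otimes V(m')$.
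\item[(iii)] If $m$ involves only the variables $Y_{i,q^r}$ with $r\ge0$, then so does every $\ell$--weight of $V(m)$.
\item[(iv)] For every dominant $m$ there is an irreducible module in which the vectors killed by all $x^-_{i,r}$ form a line of $\ell$--weight $m^{-1}$. This line generates the module under the $x^+_{i,r}$.
\item[(v)] If $V$ and $V'$ are irreducible, then so is ${}^uV\otimes V'$ for all but countably many $u$.\hfill\qedsymbol
\end{enumerate}
\end{thm}

\subsection{}\label{points} By a \emph{point} we mean a pair $s=(i,a)\in I\times\bc^\times$. We write $A_s=A_{i,a}$, and $A_J=\prod_{s\in J}A_s$ for a finite set $J$ of points. Let $p_s(\mu)\in\bz$ be the order of the pole of $\mu_i$ at $w=a$, zeros being counted negatively.

Points of the form $(i,q^r)$ with $r\in\bz$ are called integral. From now on we abbreviate such a point to $(i,r)$, and write $Y_{i,r}$ and $A_{i,r}$ accordingly. If $\mu=\prod Y_{i,r}^{n_{i,r}}$, then
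\begin{equation}\label{order}
p_{(i,r)}(\mu)=n_{i,r-d_i}-n_{i,r+d_i}.
\end{equation}
We also have
\begin{equation}\label{AY}
A_{j,r}=Y_{j,r-d_j}Y_{j,r+d_j}\cdot\big(\text{a product of elements }Y_{i,r'}^{-1}\text{ with }i\neq j,\ |r'-r|<d_j\big).
\end{equation}
When $\g$ is simply--laced, the last factor is the product of the $Y_{i,r}^{-1}$ over the neighbours $i$ of $j$.

Draw an arrow $(j,a)\to(i,aq^{-b_{ij}})$ whenever $b_{ij}\ne0$. Up to conventions, this is the quiver of \cite{HL}. The definition of $A_t$ gives
\begin{equation}\label{arrows}
p_s(A_t^{-1})=\begin{cases}1&\text{if }t\to s,\\ -1&\text{if }s\to t,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{}\label{sl2} Suppose that $\g=\mathfrak{sl}_2$, and omit the index $i$. A string is a non--empty set of the form $\{a,aq^2,\dots,aq^{2k}\}$. We write $[r,r']$ for the string $\{q^r,q^{r+2},\dots,q^{r'}\}$. Two strings are in general position if one contains the other, or if their union is not a string. The following is proved in \cite{CP1} and \cite{FR}.

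\begin{thm} A dominant monomial $m$ is uniquely a product of monomials $\prod_{a\in\Sigma}Y_a$, where the $\Sigma$ are strings which are pairwise in general position. The module $V(m)$ is the tensor product of the corresponding irreducible modules. The $q$--character attached to $[r,r']$ is
$$\sum_{c\in\{r,r+2,\dots,r'+2\}}(Y_rY_{r+2}\cdots Y_{c-2})\,(Y_{c+2}Y_{c+4}\cdots Y_{r'+2})^{-1}.$$
In particular, the lowest monomial attached to $\Sigma$ is the highest one divided by $\prod_{a\in\Sigma}A_{aq}$.\hfill\qedsymbol
\end{thm}
We call these $\Sigma$ the strings of $m$.

\section{The graph of a $q$--character}
Here we state the main theorem and derive its consequences for the graph.

\subsection{} The following definition is from \cite[Section 5.3]{FR}.

\begin{defn} Let $V\in\cC$ be irreducible. The vertices of the graph $\Gamma_V$ are the $\ell$--weights of $V$. There is an arrow of color $i$ from $\mu$ to $\nu$ if $\nu=\mu A_{i,a}^{-1}$ for some $a$, and $\mu^{(i)}$ and $\nu^{(i)}$ are $\ell$--weights of one and the same composition factor of the restriction of $V$ to $\bu^i$.
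\end{defn}

\begin{rem} The graph considered in \cite{N1} omits the last condition. That larger graph is connected for every irreducible $V$, simply because $v_m$ generates $V(m)$; see Lemma \ref{rel}(iii) below.
\end{rem}

\subsection{}\label{main} Our main result is the following.

\begin{thm}\hfill
\begin{enumerate}
\item[(i)] If $\g$ has rank at least two, there is a non--trivial irreducible $V\in\cC$ with $V_\one\ne0$.
\item[(ii)] If $\g=\mathfrak{sl}_4$, with middle node $2$, one can take
$$V=V(Y_{1,3}Y_{1,7}\,Y_{2,0}Y_{2,4}Y_{2,6}Y_{2,10}\,Y_{3,3}Y_{3,7}).$$
\end{enumerate}
\end{thm}
Part (i) is proved in Sections 3 to 5, and part (ii) in the appendix.

\subsection{}\label{noone} In rank one the situation is different.

\begin{lem} If $\g=\mathfrak{sl}_2$ and $V$ is irreducible with $V_\one\ne0$, then $V$ is trivial.
\end{lem}

\begin{proof} Suppose that $V=V(m)$ with $m\ne\one$. Distinct cosets of $q^{2\bz}$ involve disjoint sets of variables, so we may assume that all strings of $m$ lie in $q^{2\bz}$. By Theorem \ref{sl2}, we can choose one monomial for each string so that the product is $\one$.

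Let $r'$ be the largest right end of a string of $m$, and let $[r,r']$ be a longest string with this right end. The variable $Y_{r'+2}$ never has positive exponent in a chosen monomial. Hence it occurs in none of them, and the monomial chosen for $[r,r']$ is $Y_r\cdots Y_{r'}$. Some other chosen monomial must therefore contain $Y_r^{-1}$, and its string $\Sigma$ contains $q^{r-2}$. The union of $\Sigma$ and $[r,r']$ is then a string, so by general position $\Sigma$ contains $[r-2,r']$. This contradicts the choice of $[r,r']$.
\end{proof}

\subsection{}
\begin{cor} The graph $\Gamma_V$ is connected for all irreducible $V\in\cC$ if and only if $\g=\mathfrak{sl}_2$. For the modules in Theorem \ref{main}, the vertex $\one$ is isolated.
\end{cor}

\begin{proof} For $\mathfrak{sl}_2$, connectedness is clear from Theorem \ref{sl2}. Let $V$ be as in Theorem \ref{main}. An arrow of color $i$ at the vertex $\one$ would give an irreducible $\bu^i$--module having both $\one$ and another monomial as $\ell$--weights. This is excluded by Lemma \ref{noone}. The highest $\ell$--weight of $V$ is a second vertex, so $\Gamma_V$ is not connected.
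\end{proof}

\begin{rem} For such a module, $\chi_q(V)-\one$ has non--negative coefficients and the same highest monomial as $\chi_q(V)$. By Lemma \ref{noone}, its restriction to each $\bu^i$ is again the $q$--character of a module. Thus the monomial $\one$ is not forced by the requirement that $\mathfrak{sl}_2$--characters be complete.
\end{rem}

\subsection{} The conjecture is not repaired by discarding isolated vertices.

\begin{cor} Let $\g$ have rank at least two and let $V'\in\cC$ be irreducible. There is an irreducible $V''\in\cC$ such that $\Gamma_{V'}$ is a proper union of connected components of $\Gamma_{V''}$. In particular, the number of components of the graph of an irreducible module is unbounded.
\end{cor}

\begin{proof} Let $V$ be as in Theorem \ref{main}(i). Choose $u$ so that $V''={}^uV\otimes V'$ is irreducible, and so that the parameters of the variables occurring in $\chi_q({}^uV)$ and in $\chi_q(V')$ lie in different cosets of $q^\bz$. Each $\ell$--weight of $V''$ is uniquely a product $\lambda\nu$ of $\ell$--weights of the two factors. Those with $\lambda=\one$ form a proper subset, which is the vertex set of $\Gamma_{V'}$.

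By Theorem \ref{sl2}, the composition factors of the restriction of $V''$ to $\bu^i$ are the modules $M\otimes M'$, where $M$ and $M'$ are composition factors of the restrictions of ${}^uV$ and $V'$. Let $\nu$ be an $\ell$--weight of $V'$. If $\nu^{(i)}$ occurs in $M\otimes M'$, then $M_\one\neq0$, and $M$ is trivial by Lemma \ref{noone}. Hence every arrow of $\Gamma_{V''}$ at $\nu$ is an arrow of $\Gamma_{V'}$. The converse also holds, because $V_\one\neq0$ implies that the trivial module is one of the $M$.
\end{proof}

\section{Localized operators and maximal $\ell$--weights}
This section contains the tools used to compare $\ell$--weight spaces of different modules. The operators defined in \ref{loc} are the $\ell$--root operators of \cite{Y}; see also \cite{MY2}. We include proofs, since we need them for all $q$ which are not roots of unity.

\subsection{}\label{loc} Let $V\in\cC$, and regard elements of $\bu$ as operators on $V$. For a Laurent polynomial $f=\sum f_rw^r$, put $x_i^\pm[f]=\sum f_rx^\pm_{i,r}$. By \eqref{hx}, the endomorphism
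$$D_i^\pm=\pm(q_i+q_i^{-1})^{-1}\ad h_{i,1}$$
of $\End V$ sends $x^\pm_{i,r}$ to $x^\pm_{i,r+1}$. It is therefore invertible on the span of these operators. Given a point $s=(i,a)$ and a germ $f$ of a holomorphic function at $a$, set
\begin{equation}\label{defloc}
x_s^\pm[f]=\Res_{w=a}\ f(w)\,(w-D_i^\pm)^{-1}(x^\pm_{i,0})\,dw .
\end{equation}
This vanishes for all but finitely many $s$, and depends only on a finite jet of $f$. If $f$ is a Laurent polynomial, then $x_i^\pm[f]=\sum_{a\in\bc^\times}x^\pm_{(i,a)}[f]$. Conversely, $x^\pm_s[f]=x_i^\pm[\tilde f]$ for any Laurent polynomial $\tilde f$ which agrees with $f$ to high order at $a$ and vanishes to high order at the other non--zero eigenvalues of $D^\pm_i$.

\subsection{}\label{rel} Put $\zeta_{ij}(w,z)=(w-q^{b_{ij}}z)/(q^{b_{ij}}w-z)$.

\begin{lem} Let $s=(i,a)$ and $t$ be points.
\begin{enumerate}
\item[(i)] $\displaystyle [x^+_t[g],x^-_s[f]]=\frac{\delta_{st}}{q_i-q_i^{-1}}\Res_{w=a}f(w)g(w)\phi_i(w)\frac{dw}{w}$.
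\item[(ii)] For all $w$ outside a finite set, $\phi_j(w)\,x_s^\pm[f]=x_s^\pm[\zeta_{ij}(w,\cdot)^{\mp1}f]\,\phi_j(w)$.
\item[(iii)] The operator $x_s^\pm[f]$ maps $V_\mu$ to $V_{\mu A_s^{\pm1}}$.
\item[(iv)] If both spaces in \textup{(iii)} are one--dimensional, then $x^\pm_s[f]=f(a)\,x^\pm_s[1]$ on $V_\mu$.
\end{enumerate}
\end{lem}

\begin{proof} The operator $\phi^+_{i,r}-\phi^-_{i,r}$ is the sum of the residues of $w^{r-1}\phi_i(w)\,dw$ on $\bc^\times$. So (i) follows from \eqref{xx}, on choosing $\tilde f$ and $\tilde g$ to vanish to high order also at the remaining poles of $\phi_i$.

Exponentiating \eqref{hx} gives (ii) for large $w$, and both sides are rational in $w$. By (ii), conjugation by $\phi_j(w)$ acts on the span of the $x^\pm_s[f]$ with the single eigenvalue $\zeta_{ij}(w,a)^{\mp1}=(A_s^{\pm1})_j(w)$. This gives (iii).

In (iv), $D_i^\pm-a$ acts by a scalar on the maps between the two spaces, and it is nilpotent on the $x^\pm_s[f]$. Hence $x_s^\pm[(w-a)f]$ vanishes on $V_\mu$ for every $f$.
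\end{proof}

For a sequence $\bos=(s_1,\dots,s_k)$ of points $s_l=(i_l,a_l)$ and a sequence $\bof=(f_1,\dots,f_k)$ of germs at these points, we write
$$X^\pm_\bos[\bof]=x^\pm_{s_1}[f_1]\cdots x^\pm_{s_k}[f_k].$$
If $\rho$ is a monomial with $p_{s_l}(\rho)=0$ for all $l$, we put $\rho\bof=(\rho_{i_1}f_1,\dots,\rho_{i_k}f_k)$.

\subsection{}\label{strings}
\begin{defn} Let $S$ be a set of points. An $\ell$--weight $\mu$ of $V$ is \emph{$S$--maximal} if $\mu A_s$ is not an $\ell$--weight of $V$ for any $s\in S$. A non--zero vector is \emph{$S$--singular} if it is an eigenvector for $\bu(0)$ and is killed by all $x^+_s[g]$ with $s\in S$. When $S=\{i\}\times\bc^\times$ we say $i$--maximal and $i$--singular.
\end{defn}

If $\mu$ is $S$--maximal, then $V_\mu$ contains an $S$--singular vector, by Lemma \ref{rel}(iii). The next statement is a familiar one in the theory of $q$--characters.

\begin{lem} Let $\mu$ be an $i$--maximal $\ell$--weight of $V$. Then $\mu^{(i)}$ is dominant. If $\Sigma$ runs over any subfamily of the strings of $\mu^{(i)}$, then $\mu\prod_\Sigma\prod_{a\in\Sigma}A_{i,aq_i}^{-1}$ is an $\ell$--weight of $V$.
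\end{lem}

\begin{proof} Let $e\in V_\mu$ be $i$--singular. Then $\bu^ie$ has an irreducible quotient with highest $\ell$--weight $\mu^{(i)}$. By Theorem \ref{sl2}, some vector $X^-_\bos[\bof]e$ has non--zero image in this quotient, where $\bos$ lists the points $(i,aq_i)$ in some order. Now apply Lemma \ref{rel}(iii).
\end{proof}

We say that the new $\ell$--weight is obtained by \emph{lowering} the strings $\Sigma$.

\subsection{}\label{twist}
\begin{lem} Suppose that $V(m)_\mu$ is one--dimensional, where $\mu=mA_{s_1}^{-1}\cdots A_{s_k}^{-1}$. If $\rho$ is a monomial with $p_{s_l}(\rho)=0$ for all $l$, then
$$X^-_\bos[\rho\bof]\,v_m=\Big(\prod_{l=1}^k\rho_{i_l}(a_l)\Big)X^-_\bos[\bof]\,v_m .$$
\end{lem}

\begin{proof} Choose polynomials $\gamma_i\in w\bc[w]$ such that $\exp\gamma_{i_l}$ agrees with $\rho_{i_l}$ to high order at $a_l$ for all $l$. By \eqref{hx} and \ref{cartan}, there is a linear combination $H$ of the $h_{j,r}$ with $[H,x_i^-[f]]=x_i^-[\gamma_if]$ for all $i$ and $f$. Hence
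$$X^-_\bos[\rho\bof]=\exp(H)\,X^-_\bos[\bof]\exp(-H).$$
If $X^-_\bos[\bof]v_m=0$, both sides of the asserted identity vanish. Otherwise, $H$ acts by scalars on the lines $\bc v_m$ and $V(m)_\mu$. The second scalar exceeds the first by $\sum_l\gamma_{i_l}(a_l)$, since $\ad H-\gamma_{i_l}(a_l)$ is nilpotent on the operators $x^-_{s_l}[f]$. The lemma follows.
\end{proof}

\subsection{}\label{transfer} The next result transfers information between modules. For highest weight vectors, the underlying principle appears in Negu\c t's description of $\ell$--weight multiplicities by iterated residues \cite{Ne}.

\begin{prop} Let $e\in V$ and $e'\in V'$ be $S$--singular vectors of $\ell$--weights $\mu$ and $\mu\rho$, where $p_s(\rho)=0$ for all $s\in S$. Let $\bos$ be a sequence of points of $S$ and let $\bott$ be a rearrangement of $\bos$. For any $\bof$ and $\bog$, there is $c\in\bc$ such that
$$X^+_\bott[\bog]X^-_\bos[\bof]\,e'=c\,e',\qquad X^+_\bott[\bog]X^-_\bos[\rho\bof]\,e=c\,e .$$
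\end{prop}

\begin{proof} We use induction on the length $k$ of $\bos$, the case $k=0$ being trivial. Let $t_k=(i,a)$, and move $x^+_{t_k}[g_k]$ to the right. By Lemma \ref{rel}(i) and (ii),
\begin{equation}\label{step}
x^+_{t_k}[g_k]X^-_\bos[\bof]\,e'=\frac1{q_i-q_i^{-1}}\sum_{l:\,s_l=t_k}\ \Res_{w=a}\ (g_kf_l\rho_i\mu_i)(w)\;X^-_{\bos^l}[\bof^{l,w}]\,e'\ \frac{dw}{w}.
\end{equation}
Here $\bos^l$ is $\bos$ with $s_l$ removed, and $\bof^{l,w}$ is obtained from $\bof$ by removing $f_l$ and multiplying $f_j$ by $\zeta_{ii_j}(w,\cdot)$ for all $j>l$. The residue is an integral over a small circle around $a$. For $w$ on this circle, the entries of $\bof^{l,w}$ are holomorphic germs.

The same computation applies to $x^+_{t_k}[g_k]X^-_\bos[\rho\bof]e$. The scalar factor is again $g_kf_l\rho_i\mu_i$, and the vector in the integrand is $X^-_{\bos^l}[\rho\bof^{l,w}]e$. Apply the remaining raising operators to both formulas, and use the inductive hypothesis for each $w$ on the circle.
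\end{proof}

\subsection{}\label{thin} We shall compute small parts of $q$--characters by means of the following lemma. It is a variant of the criterion of Mukhin and Young for thin truncated $q$--characters \cite{MY1}. A subset $J$ of a partially ordered set is a lower set if $t<s$ and $s\in J$ imply $t\in J$. An element $s$ of the ordered set is \emph{free} for a lower set $J$ if the symmetric difference of $J$ and $\{s\}$ is again a lower set.

\begin{lem} Let $m$ be dominant, let $S$ be a finite set of points, and let $P$ be a subset of $S$ with a partial order. Suppose that for every lower set $J\subset P$ and every $s\in S$,
$$p_s(mA_J^{-1})=1\ \text{ if $s\in P$ is free for $J$},\qquad p_s(mA_J^{-1})\le0\ \text{ otherwise}.$$
Then the $\ell$--weights of $V(m)$ of the form $m\prod_{s\in S}A_s^{-n_s}$ are exactly the $mA_J^{-1}$ with $J$ a lower set of $P$, and each has multiplicity one.
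\end{lem}

\begin{proof} Assume that the statement holds when $\sum n_s\le k$. For each lower set $J$ with $|J|\le k$, fix a non--zero vector $e_J$ of $\ell$--weight $mA_J^{-1}$. The $\ell$--weight spaces with $\sum n_s=k+1$ are spanned by the vectors $e=x^-_s[f]e_J$, where $|J|=k$ and $s=(i,a)\in S$. Such a vector is zero if and only if it is killed by all $x^+_t[g]$. We have
\begin{equation}\label{raise}
x^+_t[g]\,e=x^-_s[f]x^+_t[g]e_J+\frac{\delta_{st}}{q_i-q_i^{-1}}\Big(\Res_{w=a}fg\,(mA_J^{-1})_i\frac{dw}{w}\Big)e_J .
\end{equation}
The first term vanishes unless $t\in J$, $s\notin J\setminus\{t\}$, and both $J\setminus\{t\}$ and $(J\setminus\{t\})\cup\{s\}$ are lower sets. Since a union of lower sets is a lower set, these conditions imply that $s$ is free for $J$. By hypothesis, the second term also vanishes unless $s$ is free for $J$. So $e=0$ if $s$ is not free.

By Lemma \ref{rel}(iv), and because the poles are simple, both terms vanish when $f(a)=0$. Hence $e=f(a)x^-_se_J$, where $x^-_s=x^-_s[1]$. If $s\notin J$ is free, then \eqref{raise} with $t=s$ shows that $x^-_se_J\ne0$. These conclusions hold equally for $|J|<k$.

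Now let $K$ be a lower set with $|K|=k-1$, and let $s=(i,a)$ and $t=(j,b)$ be in $S$. By what has been shown, \eqref{quad} gives
$$(a-q^{-b_{ij}}b)\,x^-_sx^-_te_K=(q^{-b_{ij}}a-b)\,x^-_tx^-_se_K .$$
For $s=t$ this says that $(x^-_s)^2e_K=0$. Thus $x^-_se_J=0$ when $s\in J$ is free, since $e_J$ is then a multiple of $x^-_se_{J\setminus\{s\}}$. For $s\ne t$, the two coefficients can both vanish only if $b_{ij}=0$, and in that case $x^-_s$ and $x^-_t$ commute. So $x^-_sx^-_te_K$ and $x^-_tx^-_se_K$ are linearly dependent. It follows that the non--zero vectors $x^-_se_J$ with a given union $J\cup\{s\}$ are proportional, and the inductive step is complete.
\end{proof}

\section{A criterion for the trivial $\ell$--weight}
We now reduce Theorem \ref{main}(i) to the construction of a pair of monomials with three properties.

\subsection{}\label{crit}
\begin{defn} Let $m$ be a dominant monomial and let $\beta=A_{s_1}\cdots A_{s_k}$, where $k\ge1$ and the $s_l$ are integral points, not necessarily distinct. The set $S=\{s_1,\dots,s_k\}$ is the support of $\beta$. The pair $(m,\beta)$ is \emph{balanced} if the following hold.
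\begin{enumerate}
\item[(B1)] The space $V(m)_{m\beta^{-1}}$ is one--dimensional.
\item[(B2)] If $\beta=\gamma\gamma'$ and both $m\gamma^{-1}$ and $m\gamma'^{-1}$ are $\ell$--weights of $V(m)$, then $\gamma=\one$ or $\gamma'=\one$.
\item[(B3)] $p_s(\beta)=2p_s(m)$ for all $s\in S$.
\end{enumerate}
\end{defn}

\begin{thm} Let $(m,\beta)$ be balanced, and let $S$ be the support of $\beta$. If $\beta$ is an $S$--maximal $\ell$--weight of $V\in\cC$, then $V_\one\ne0$.
\end{thm}
The proof is given in the next two subsections.

\subsection{}\label{double} Put $Z=V(m)$. By Theorem \ref{facts}(ii), the line $Z_{m\beta^{-1}}$ is reached from $v_m$ by a product of lowering operators, and is sent back onto $\bc v_m$ by a product of raising operators. We can therefore order the points $s_l=(i_l,a_l)$, and choose a rearrangement $\bott$ of $\bos$ and sequences $\bof,\bog$ of Laurent polynomials, so that
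\begin{equation}\label{norm}
X^+_\bott[\bog]X^-_\bos[\bof]\,v_m=v_m .
\end{equation}
Consider the rational function
$$R(u)=\prod_{l=1}^km_{i_l}(ua_l).$$
By (B3), the order of its pole at $u=1$ is $\sum_lp_{s_l}(m)=\frac12\sum_{l,l'}p_{s_l}(A_{s_{l'}})$. This is zero, because \eqref{arrows} is skew--symmetric in $s$ and $t$. Hence $R(1)$ is finite and non--zero.

\begin{prop} In $Z\otimes Z$ we have $X^+_\bott[\bog]X^-_\bos[\bof]\,(v_m\otimes v_m)=2R(1)\,v_m\otimes v_m$.
\end{prop}

\begin{proof} The modules ${}^uZ\otimes Z$ have the same underlying vector space, and each element of $\bu$ acts on it by a Laurent polynomial in $u$. The vector $e=v_m\otimes v_m$ spans the top weight space. It is thus an eigenvector of $\ell$--weight ${}^um\cdot m$ which is killed by all raising operators.

Let $\Omega$ be the finite set of those $a$ for which some $A_{i,a}$ is a factor of $m\mu^{-1}$, with $\mu$ an $\ell$--weight of $Z$. By Lemma \ref{rel}(iii), the operators $x^\pm_{(i,a)}[f]$ vanish on ${}^uZ\otimes Z$ unless $a\in\Omega\cup u\Omega$. Around each $a_l$ choose a closed disc in $\bc^\times$ which contains no other element of $\Omega$ and no other eigenvalue of the $D^\pm_i$ on $\End(Z\otimes Z)$.

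In each factor of $X^+_\bott[\bog]X^-_\bos[\bof]$, replace the residue in \eqref{defloc} by the sum of the residues in the corresponding disc, and let the result act on ${}^uZ\otimes Z$. It has weight zero, and so multiplies $e$ by a scalar $c(u)$. The new factors are integrals over fixed circles. Hence $c(u)$ is continuous near $u=1$, and $c(1)$ is the number to be computed.

Let $u\ne1$ be close to $1$. Then $\Omega$ and $u\Omega$ are disjoint, and each new factor is a sum of two operators, one at a point $(i_l,a_l)$ and one at $(i_l,ua_l)$. Expand the product of the lowering operators accordingly. A typical term sends $e$ to a vector of $\ell$--weight
$${}^u(m\gamma^{-1})\cdot m\gamma'^{-1},\qquad \gamma\gamma'=\beta .$$
Since $\Omega\cap u\Omega=\emptyset$, this is an $\ell$--weight of ${}^uZ\otimes Z$ only if $m\gamma^{-1}$ and $m\gamma'^{-1}$ are $\ell$--weights of $Z$. By (B2), only two terms survive: either no lowering operator is at a shifted point, or all of them are. To return to the $\ell$--weight of $e$, the raising operators must be of the same kind as the lowering ones.

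For the unshifted term, we apply Proposition \ref{transfer} to $v_m\in Z$ and $e$, with $\rho={}^um$. This is legitimate because ${}^um$ has no zero or pole at any $a_l$ when $u\neq 1$ is close to $1$. By Lemma \ref{twist} and \eqref{norm}, the contribution of this term is $\prod_lm_{i_l}(a_l/u)=R(u^{-1})$.

For the shifted term, we apply the same two results to $v_m\in{}^uZ$ and $e$, with $\rho=m$. The operator $x^\pm_{(i,ua)}[f(w)]$ on ${}^uZ$ equals the operator $x^\pm_{(i,a)}[f(uw)]$ on $Z$. So the contribution is $R(u)\kappa(u)$, where $\kappa(u)v_m$ is the left hand side of \eqref{norm} with $f_l(uw)$ and $g_l(uw)$ in place of $f_l(w)$ and $g_l(w)$. Here $\kappa$ is a Laurent polynomial and $\kappa(1)=1$. We have shown that
$$c(u)=R(u^{-1})+\kappa(u)R(u),$$
and the proposition follows on letting $u\to1$.
\end{proof}

\subsection{} We can now prove Theorem \ref{crit}. Let $e\in V_\beta$ be $S$--singular, and put $\rho=m^2\beta^{-1}$. By (B3), $p_s(\rho)=0$ for all $s\in S$. Apply Proposition \ref{transfer} to $e$ and $e'=v_m\otimes v_m\in Z\otimes Z$. Together with Proposition \ref{double}, it gives
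$$X^+_\bott[\bog]X^-_\bos[\rho\bof]\,e=2R(1)\,e\ne0 .$$
So $X^-_\bos[\rho\bof]e$ is a non--zero vector of $\ell$--weight $\beta\beta^{-1}=\one$.\hfill\qedsymbol

\subsection{}\label{exist} To use the theorem we need irreducible modules which satisfy its hypothesis.

\begin{lem} Let $S$ be a finite set of integral points and let $\mu$ be a monomial in the $Y_{i,r}^{\pm1}$, $r\in\bz$. Then $\mu$ is an $S$--maximal $\ell$--weight of some irreducible module.
\end{lem}

\begin{proof} Call a monomial \emph{positively indexed} if it involves only variables $Y_{i,r}$ with $r\ge0$. After shifting all indices, we may assume that $\mu$ and the $A_s$, $s\in S$, are positively indexed. Choose $N$ so large that $\mu F$ is dominant, where
$$F=\prod_{i\in I}\prod_{r=0}^NY_{i,r}^N .$$
Let $V'$ be the irreducible module of Theorem \ref{facts}(iv) with lowest $\ell$--weight $F^{-1}$, and let $v'$ be its lowest vector.

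If $p_t(F^{-1})\le0$, then $x^+_t[g]v'$ is killed by all lowering operators, by Lemma \ref{rel}(i), and so it is zero. By \eqref{order}, all poles of $F^{-1}$ are at points $(i,r)$ with $r<d_i$. Hence every other $\ell$--weight of $V'$ has the form $F^{-1}\gamma$, where $\gamma$ is a product of elements $A_t$ which includes some $A_{i,r}$ with $r-d_i<0$. Choose such a factor with $r-d_i$ minimal. By \eqref{AY}, the variable $Y_{i,r-d_i}$ has positive exponent in $F^{-1}\gamma$. Thus $F^{-1}$ is the only positively indexed $\ell$--weight of $V'$.

All $\ell$--weights of $V(\mu F)$ are positively indexed, by Theorem \ref{facts}(iii). The positively indexed $\ell$--weights of $V(\mu F)\otimes V'$ are therefore the $\nu F^{-1}$, where $\nu$ is an $\ell$--weight of $V(\mu F)$. They include $\mu$ and, by Theorem \ref{facts}(ii), they do not include any $\mu A_s$. A composition factor of $V(\mu F)\otimes V'$ having the $\ell$--weight $\mu$ is the required module.
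\end{proof}

\begin{cor} If there is a balanced pair for $\g$, then Theorem \ref{main}(i) holds for $\g$.
\end{cor}

\begin{proof} Apply the lemma with $\mu=\beta$, and then Theorem \ref{crit}. The module is non--trivial because it has the $\ell$--weight $\beta\ne\one$.
\end{proof}

\section{Construction of balanced pairs}
We exhibit a balanced pair for each $\g$ of rank at least two. In view of Corollary \ref{exist}, this proves Theorem \ref{main}(i). Given a set $J$ of points, we put $\varepsilon_s=1$ if $s\in J$ and $\varepsilon_s=0$ otherwise.

\subsection{}\label{cycle} Most of our pairs come from cycles in the quiver of \ref{points}.

\begin{prop} Let $S$ be a finite set of integral points such that the full subquiver on $S$ is a cycle which is not cyclically oriented. Let $m$ be a dominant monomial such that $p_s(m)$ equals $1$ at the sources of this cycle, $-1$ at the sinks, and $0$ at the other points of $S$. Then $(m,A_S)$ is balanced.
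\end{prop}

\begin{proof} Give $P=S$ the partial order generated by the relations $t<s$ for $t\to s$. Let $J$ be a lower set, and let $t,t'$ be the neighbours of $s$ in the cycle. By \eqref{arrows},
$$p_s(mA_J^{-1})=\begin{cases}1-\varepsilon_t-\varepsilon_{t'}&\text{if }t\leftarrow s\to t',\\
\varepsilon_t+\varepsilon_{t'}-1&\text{if }t\to s\leftarrow t',\\
\varepsilon_t-\varepsilon_{t'}&\text{if }t\to s\to t'.\end{cases}$$
In each case the value is $1$ if $s$ is free for $J$, and is at most $0$ otherwise. So Lemma \ref{thin} applies, and (B1) follows by taking $J=S$.

If $J$ and $S\setminus J$ are both lower sets, no arrow joins them. Since the cycle is connected, one of them is empty, which proves (B2). Finally, \eqref{arrows} shows that $p_s(A_S)$ equals $2$, $-2$ and $0$ in the three cases above. This is (B3).
\end{proof}

\subsection{}\label{list} We list three cycles, together with suitable monomials $m$. In each case it is immediate from \ref{points} that there are no further arrows between the listed points, and the condition on $m$ follows from \eqref{order}.

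If $\g$ is of type $B_n$, $C_n$ or $F_4$, label the ends of the double edge $1$ and $2$, with $d_1=2$ and $d_2=1$. Then $b_{11}=4$, $b_{22}=2$ and $b_{12}=-2$. We take
\begin{gather*}
(2,2)\to(2,0)\to(1,2)\leftarrow(1,6)\to(2,8)\to(2,6)\leftarrow(1,4)\leftarrow(2,2),\\
m=Y_{1,4}\,Y_{2,-1}Y_{2,1}Y_{2,7}Y_{2,9}.
\end{gather*}

If $\g$ is of type $G_2$, with $d_1=3$ and $d_2=1$, then $b_{11}=6$, $b_{22}=2$ and $b_{12}=-3$. We take
\begin{gather*}
(2,2)\to(2,0)\to(1,3)\to(2,6)\leftarrow(2,8)\leftarrow(1,5)\leftarrow(2,2),\\
m=Y_{2,-1}Y_{2,1}Y_{2,7}Y_{2,9}.
\end{gather*}

If $\g$ is of type $A_3$, with middle node $2$, we take
\begin{gather*}
(2,5)\to(1,6)\leftarrow(1,8)\to(2,9)\leftarrow(3,8)\to(3,6)\leftarrow(2,5),\\
m=Y_{1,7}\,Y_{2,4}Y_{2,10}\,Y_{3,7}.
\end{gather*}
The first two cycles settle all cases in which $\g$ is not simply--laced. The third is used in the appendix.

\subsection{}\label{A2} For the rest of this section $\g$ is simply--laced, and $1,2$ are adjacent nodes. In order to include $\mathfrak{sl}_3$, we use a pair in which $\beta$ has repeated factors. Write $Y_r$ for $Y_{1,r}$ if $r$ is even, and for $Y_{2,r}$ if $r$ is odd. Denote by $r$ the point $(1,r)$ if $r$ is odd, and the point $(2,r)$ if $r$ is even. The arrows between these points are $r\to r+1$ and $r\to r-2$. Put
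$$m'=Y_0Y_2Y_5Y_7,\qquad m''=Y_3Y_5Y_8Y_{10},\qquad m=m'm'',\qquad \beta=A_1A_2A_3A_4^2A_6^2A_7A_8A_9 ,$$
so that $S=\{1,2,3,4,6,7,8,9\}$.

\begin{prop} The pair $(m,\beta)$ is balanced.
\end{prop}

Formulas \eqref{order} and \eqref{arrows} give the following table, from which (B3) is clear.
$$\begin{array}{c|rrrrrrrr}
r&1&2&3&4&6&7&8&9\\ \hline
p_r(m')&0&0&1&-1&0&0&1&0\\
p_r(m'')&0&-1&0&0&1&-1&0&0\\
p_r(\beta)&0&-2&2&-2&2&-2&2&0
\end{array}$$
Conditions (B1) and (B2) are verified in the next two subsections.

\subsection{}\label{bound} Give $S$ the partial order whose covering relations are
$$3<1<2,\qquad 3<4<2,\qquad 6<4,\qquad 8<6<7,\qquad 8<9<7 .$$

\begin{lem} Let $\gamma$ be a product of elements $A_r$, $r\in S$. Then $\dim V(m)_{m\gamma^{-1}}$ is at most the number of ways of writing $\gamma=A_J\delta$, with $J$ a lower set of $S$ and $\delta\in\{\one,\ A_6,\ A_4A_6\}$. Moreover, $mA_4^{-1}A_6^{-1}$ is not an $\ell$--weight of $V(m)$.
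\end{lem}

\begin{proof} For a lower set $J\subset S$, the numbers $p_r=p_r(m'A_J^{-1})$ are
\begin{align*}
p_1&=\varepsilon_3-\varepsilon_2, & p_2&=\varepsilon_1+\varepsilon_4-\varepsilon_3,\\
p_3&=1+\varepsilon_2-\varepsilon_1-\varepsilon_4, & p_4&=\varepsilon_3+\varepsilon_6-\varepsilon_2-1,\\
p_6&=\varepsilon_8-\varepsilon_4-\varepsilon_7, & p_7&=\varepsilon_6+\varepsilon_9-\varepsilon_8,\\
p_8&=1+\varepsilon_7-\varepsilon_6-\varepsilon_9, & p_9&=\varepsilon_8-\varepsilon_7 .
\end{align*}
An element is free for $J$ exactly when its lower covers all lie in $J$ and its upper covers all lie outside $J$. Since $\varepsilon_s\ge\varepsilon_t$ for $s<t$, we see that $p_r=1$ if $r$ is free and $p_r\le0$ otherwise. So Lemma \ref{thin} applies to $m'$, with $P=S$.

For $m''$ we take $P=\{6<4\}$. If $J$ is a lower set of $P$, the numbers $p_r=p_r(m''A_J^{-1})$ are
$$p_4=\varepsilon_6,\quad p_6=1-\varepsilon_4,\quad p_2=\varepsilon_4-1,\quad p_3=-\varepsilon_4,\quad p_7=\varepsilon_6-1,\quad p_8=-\varepsilon_6,\quad p_1=p_9=0 ,$$
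and Lemma \ref{thin} applies again. The first assertion follows, since $V(m)$ is a subquotient of $V(m')\otimes V(m'')$.

For the second assertion, apply Lemma \ref{thin} to $m$, with the set of points $\{4,6\}$ and $P=\{6\}$. Here $p_6=1$ and $p_4=\varepsilon_6-1$.
\end{proof}

\subsection{} We first prove (B2). Suppose that $\beta=\gamma\gamma'$ as in that condition, and write $\gamma=A_J\delta$ and $\gamma'=A_{J'}\delta'$ as in Lemma \ref{bound}. Each of the points $1,2,3,7,8,9$ lies in exactly one of $J$ and $J'$, and we may assume that $2\in J$. Then $J$ contains both minimal elements $3$ and $8$ of $S$, so $J'$ is empty. It follows that $J=S$ and $\delta\delta'=A_4A_6$. Therefore $\gamma'=\delta'$ is either $\one$ or $A_4A_6$, and the second possibility is excluded by Lemma \ref{bound}.

We turn to (B1). The only expression $\beta=A_J\delta$ has $J=S$ and $\delta=A_4A_6$, so the multiplicity of $m\beta^{-1}$ is at most one. To see that it is positive we apply Lemma \ref{strings} three times.

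The strings of $m^{(1)}$ are $[0,2]$ and $[8,10]$. Lowering the first gives the $\ell$--weight $\mu=mA_1^{-1}A_3^{-1}$, which is $2$--maximal by Theorem \ref{facts}(ii). The monomial $\mu^{(2)}=Y_1Y_3^2Y_5^2Y_7$ has strings $[1,7]$ and $[3,5]$. Lowering both gives the $\ell$--weight
$$\nu=\mu\,(A_2A_4^2A_6^2A_8)^{-1}.$$
A lower set which contains $2$ also contains $1$ and $3$. By Lemma \ref{bound}, neither $\nu A_1$ nor $\nu A_3$ is an $\ell$--weight, and so $\nu$ is $1$--maximal. Finally, $\nu^{(1)}=Y_4Y_6^2Y_8^2Y_{10}$ has strings $[4,10]$ and $[6,8]$. Lowering the second gives $\nu A_7^{-1}A_9^{-1}=m\beta^{-1}$.

This proves Proposition \ref{A2}, and with it Theorem \ref{main}(i).\hfill\qedsymbol

\section{Appendix: An example for $\mathfrak{sl}_4$}
It remains to prove Theorem \ref{main}(ii).

\subsection{} Let $S$ be the cycle of type $A_3$ in \ref{list} and let $\beta=A_S$. Put
$$n=Y_{1,3}Y_{1,7}\,Y_{2,0}Y_{2,4}Y_{2,6}Y_{2,10}\,Y_{3,3}Y_{3,7}.$$
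By Proposition \ref{cycle} and Theorem \ref{crit}, it is enough to show that $\beta$ is an $S$--maximal $\ell$--weight of $V(n)$. Set
$$K=\{(2,1),(1,2),(3,2),(1,4),(3,4)\},\qquad S'=K\cup\{(2,3),(2,7)\}.$$
From \eqref{AY} we obtain
\begin{equation}\label{nbeta}
\beta=Y_{1,7}^2\,Y_{2,4}Y_{2,6}^{-1}Y_{2,8}^{-1}Y_{2,10}\,Y_{3,7}^2=nA_{S'}^{-1}A_{2,5}^{-1}.
\end{equation}

\subsection{}\label{app} We apply Lemma \ref{thin} to $n$ and the set $S'$. Take $P=K\cup\{(2,7)\}$, with the relations $(2,1)<(j,2)$ and $(j,4)<(j,2)$ for $j=1,3$. If $J$ is a lower set of $P$, the numbers $p_s=p_s(nA_J^{-1})$ are
\begin{gather*}
p_{(2,1)}=1-\varepsilon_{(1,2)}-\varepsilon_{(3,2)},\qquad p_{(j,2)}=\varepsilon_{(2,1)}+\varepsilon_{(j,4)}-1,\qquad p_{(j,4)}=1-\varepsilon_{(j,2)},\qquad p_{(2,7)}=1,\\
p_{(2,3)}=-1-\varepsilon_{(2,1)}+(\varepsilon_{(1,2)}-\varepsilon_{(1,4)})+(\varepsilon_{(3,2)}-\varepsilon_{(3,4)})<0 ,
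\end{gather*}
where $j=1,3$. The hypothesis of the lemma is therefore satisfied. So for $J\subset S'$, the monomial $nA_J^{-1}$ is an $\ell$--weight of $V(n)$ exactly when $J$ is a lower set of $P$.

\subsection{} In particular, $\nu=nA_K^{-1}$ is an $\ell$--weight. It is $2$--maximal, since $K\setminus\{(2,1)\}$ is not a lower set. The monomial $\nu^{(2)}=Y_{2,2}Y_{2,4}^3Y_{2,6}Y_{2,10}$ has strings $[2,6]$, $[4,4]$, $[4,4]$ and $[10,10]$. Lowering the first, we find by Lemma \ref{strings} and \eqref{nbeta} that
$$\nu\,(A_{2,3}A_{2,5}A_{2,7})^{-1}=\beta$$
is an $\ell$--weight of $V(n)$.

Suppose that $\beta A_s$ is an $\ell$--weight for some $s\in S$. The sets $S$ and $S'$ are disjoint, so \eqref{nbeta} and Theorem \ref{facts}(ii) force $s=(2,5)$. But $\beta A_{2,5}=nA_{S'}^{-1}$ is not an $\ell$--weight, by \ref{app}, because $(2,3)\notin P$. Hence $\beta$ is $S$--maximal, and $V(n)_\one\ne0$.\hfill\qedsymbol

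\end{document}
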